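\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Ec}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Gale transform: arbitrary monodromy and a converse]
{The combinatorial Gale transform: arbitrary monodromy and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{difference operators, monodromy, Gale transform, frieze patterns, finite fields}

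\begin{abstract}
We extend the combinatorial Gale transform from linear difference equations with (anti)periodic solutions to all periodic equations. The transform replaces the invariant factors of the monodromy by complementary ones, and we determine which monodromies occur. In the (anti)periodic case we prove the converse of Gale duality: two different varieties of equations, of positive dimension, are isomorphic only if they are Gale dual. To do so, we count the tame $\SL_k$-frieze patterns of every order and width over every finite field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The basic invariant of a linear difference equation with $n$-periodic coefficients is its monodromy. An equation of order $k$,
\begin{equation}\label{Super}
V_i=a_i^1V_{i-1}-a_i^2V_{i-2}+\cdots+(-1)^{k-2}a_i^{k-1}V_{i-k+1}+(-1)^{k-1}V_{i-k},
\end{equation}
is called \emph{superperiodic} if the monodromy is the scalar $(-1)^{k-1}$. These equations form a variety $\Ec_{k,n}$, which also parametrizes the tame $\SL_k$-frieze patterns of width $n-k-1$. The main theorem of Morier-Genoud, Ovsienko, Schwartz and Tabachnikov~\cite{MOST} is an involutive isomorphism
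$$
\Ec_{k,n}\simeq\Ec_{n-k,n},
$$
the \emph{combinatorial Gale transform}. (Our $k$ is their $k+1$.)

This theorem has been developed in several directions. Krichever~\cite{Kri} described the transform as a division of difference operators and proved, for coprime $k$ and $n$, that the divisor and the quotient commute. Docampo and Muller~\cite{DM} allowed the length of the recurrence to vary according to a juggling pattern. Dou\c cot and Hohl~\cite{DH} identified the transform with the Fourier transform of Stokes data. Superperiodic operators over non-commutative rings appear in~\cite{HI}. In all these results the monodromy is scalar.

Our first result removes this hypothesis. \emph{Every} periodic equation has a Gale dual. If the monodromy has invariant factors $f_1,\dots,f_n$ and is annihilated by a polynomial $p$ of degree $d$, then the dual equation has order $dn-k$ and invariant factors
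$$
p/f_n,\ \dots,\ p/f_1 .
$$
The transform is a polynomial involution, and dual operators commute. No coprimality is needed, and the involution exists for all juggling patterns and over all rings. We also find exactly which monodromies occur over an infinite field, and thus the exact range of the duality.

Here is a small example. Take any $3$-periodic sequence $(a_i)$ for which the equation $V_i=a_iV_{i-1}-V_{i-2}$ has non-scalar monodromy $M$. Its Gale dual is
$$
W_i+a_iW_{i-1}+(a_ia_{i-1}-1)W_{i-2}+a_{i-1}W_{i-3}+W_{i-4}=0,
$$
with monodromy $M\oplus M$. Every $3$-periodic equation of order four with extreme coefficients $1$ and this monodromy has this form.

Our second result turns the theorem of~\cite{MOST} into a classification. In positive dimension,
$$
\Ec_{k,n}\simeq\Ec_{\tilde k,\tilde n}
\quad\Longleftrightarrow\quad
\tilde n=n\ \text{ and }\ \tilde k\in\{k,n-k\}.
$$
The isomorphism on the left is one of abstract varieties. It is not required to respect the shift of indices or any other structure. For non-scalar monodromy we prove only a partial converse.

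The classification rests on a formula for the number of points of $\Ec_{k,n}$ over $\F_q$. This number was known for $k=2$~\cite{MG}, for $k=3,4$~\cite{Sur}, and for coprime $k,n$~\cite{GL,Sur}. The recursions of~\cite{Sur} grow exponentially with $k$, and the general case is left open there. Our formula holds for all $k$, $n$ and $q$.

Complementary Young diagrams also occur in dualities of Argyres--Douglas theories~\cite{BMS}, which Dou\c cot~\cite{Dou} relates to the Fourier transform of connections. We neither use nor prove a link with those dualities.

The plan of the paper is the following.

Section~\ref{Objects} sets up equations, their shapes and their monodromy.

Section~\ref{Gale} states the two main theorems and proves the first. The proof is short, and builds on the operator point of view of~\cite{Kri,Izo,Mul}.

Section~\ref{Range} determines the possible monodromies.

Section~\ref{Count} counts frieze patterns.

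Section~\ref{Conv} proves the classification and discusses non-scalar monodromy.

\section{Difference equations, infinite friezes and monodromy}\label{Objects}

We fix a period $n\ge1$ and a non-zero associative ring $R$ with unit.

\subsection{Periodic equations and their shapes}

A matrix $(L_{ij})_{i,j\in\Z}$ over $R$ is \emph{periodic} if $L_{i+n,j+n}=L_{ij}$. Let $\Ac^-$ (resp.\ $\Ac^+$) be the ring of periodic matrices with finitely many non-zero diagonals above (resp.\ below) the main one, and let $\Ac=\Ac^-\cap\Ac^+$. The shift $z$, defined by
$$
(zV)_i=V_{i-n},
$$
is central in these rings.

A \emph{periodic equation} is an equation $LV=0$, where $L\in\Ac$ is lower unitriangular and $V\in R^\Z$. We identify it with $L$. The inverse $G$ of $L$ in $\Ac^-$ is lower unitriangular, and its columns are computed by running the recurrence from the initial values $\dots,0,0,1$. We call $G$ the \emph{infinite frieze} of $L$.

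\begin{definition}
Let $\pi:\Z\to\Z$ be a bijection with $\pi(i+n)=\pi(i)+n$. A periodic matrix has \emph{shape} $\pi$ if each entry in position $(i,\pi(i))$ is invertible, and has only zeros to its left in its row and below it in its column.
\end{definition}

The main example is $\pi(i)=i-k$. It includes the equations of \emph{order $k$ with last coefficient $c$},
\begin{equation}\label{Order}
V_i+b_i^1V_{i-1}+\cdots+b_i^{k-1}V_{i-k+1}+c\,V_{i-k}=0,
\end{equation}
where $c$ is invertible.

Over a field, having a shape is no restriction. Muller~\cite{Mul} proved that every recurrence has the same solutions as a unique \emph{reduced} one, in which the first non-zero entry of each row is the last non-zero entry of its column. By uniqueness, the reduced form of a periodic equation is periodic. Its function $\pi$ is injective and commutes with $i\mapsto i+n$, so it is bijective.

\subsection{Solutions and monodromy}

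Part (ii) of the next lemma extends the division lemma of~\cite{Kri}.

\begin{lemma}\label{Div}
Let $L$ be a periodic equation of shape $\pi$.

(i) Restriction to the finite set $J=\{j\le0:\pi^{-1}(j)>0\}$ identifies the solutions of $L$ with $R^J$.

(ii) If $P\in\Ac$ annihilates all solutions of $L$, then $P=QL$ with $Q\in\Ac$.
\end{lemma}

\begin{proof}
Let $R^{(\Z)}$ be the left module of finitely supported row vectors. Consider the rows $L_i$ with $i\le0$ and the standard vectors $e_j$ with $j\in J$. They are supported in $\Z_{\le0}$. For every $j\le0$, exactly one of them starts in position $j$, and its first entry is invertible. Hence they form a basis of $R^{(\Z_{\le0})}$. For $i>0$, the row $L_i$ ends with $1$ in position $i$. So all the rows of $L$, together with $(e_j)_{j\in J}$, form a basis of $R^{(\Z)}$.

Solutions are the linear forms on $R^{(\Z)}$ that vanish on the rows of $L$. This gives (i). It also shows that each row of $P$ is a unique finite combination of rows of $L$. By uniqueness, the resulting matrix $Q$ is periodic.
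\end{proof}

The \emph{monodromy} of $L$ is the action of $z$ on its solutions.

Let $R=K$ be a field and put $\Lambda=K[z,z^{-1}]$. Then $K^{(\Z)}=\Lambda^n$, $\Ac=\mathrm{Mat}_n(\Lambda)$, and the space of solutions is dual to $\Lambda^n/\Lambda^nL$. Write the Smith normal form
\begin{equation}\label{Smith}
L=X\diag(f_1,\dots,f_n)X',\qquad X,X'\in\GL_n(\Lambda),\qquad f_1\mid\cdots\mid f_n,
\end{equation}
where $f_i\in K[z]$ and $f_i(0)=1$. A square matrix over $K$ is conjugate to its transpose, so the $f_i$ are the invariant factors of the monodromy, padded with $1$'s. We always normalize invariant factors in this way.

For $M\in\GL_k(K)$ and $c\in K^*$, let $\Ec_n(M,c)$ be the variety of $n$-periodic equations~\eqref{Order} whose monodromy is conjugate to $M$. Thus
$$
\Ec_{k,n}=\Ec_n(\eps I,-\eps),\qquad \eps=(-1)^{k-1}.
$$

\section{The Gale transform for arbitrary monodromy}\label{Gale}

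In this section we define the transform, state the main theorems, and recover the transform of~\cite{MOST}.

\subsection{Statement of the results}

Let $p(z)=1+p_1z+\cdots+p_dz^d$ have coefficients in the center of $R$, with $p_d$ invertible. Let $\Ec_\pi(p)$ be the set of periodic equations of shape $\pi$ whose monodromy is annihilated by $p$.

If $R$ is commutative, then \emph{every} equation of shape $\pi$ belongs to some $\Ec_\pi(p)$. This follows from Lemma~\ref{Div}(i) and the Cayley--Hamilton theorem, since the monodromy is invertible. Over a field, the minimal polynomial is a canonical choice of $p$.

\begin{definition}
The \emph{Gale dual} of $L\in\Ec_\pi(p)$ is $L^\vee=p(z)G$, where $G$ is the infinite frieze of $L$. Explicitly,
\begin{equation}\label{Dual}
L^\vee_{ij}=G_{ij}+p_1G_{i-n,j}+\cdots+p_dG_{i-dn,j}.
\end{equation}
\end{definition}

\begin{theorem}\label{Main}
Put $\pi^\vee(i)=\pi^{-1}(i)-dn$.

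(i) The map $L\mapsto L^\vee$ is a bijection $\Ec_\pi(p)\to\Ec_{\pi^\vee}(p)$, given by polynomials in the coefficients. It satisfies
$$
L^{\vee\vee}=L,\qquad LL^\vee=L^\vee L=p(z).
$$

(ii) Over a field, if the monodromy of $L$ has invariant factors $f_1,\dots,f_n$, then the monodromy of $L^\vee$ has invariant factors $p/f_n,\dots,p/f_1$.
\end{theorem}

\begin{corollary}\label{MainCor}
Let $M\in\GL_k(K)$ have invariant factors $f_1,\dots,f_n$, all dividing $p$. Let $M^\vee\in\GL_{dn-k}(K)$ have invariant factors $p/f_n,\dots,p/f_1$. The Gale transform is an isomorphism of varieties
$$
\Ec_n(M,c)\simeq\Ec_n(M^\vee,p_d/c).
$$
\end{corollary}

For instance, let $M$ be diagonalizable, with eigenvalues of multiplicities $m_1,\dots,m_d$, and let $p$ be its minimal polynomial. Then $M^\vee$ is diagonalizable, with the same eigenvalues and multiplicities $n-m_1,\dots,n-m_d$.

The second main theorem says that there is no other duality in the superperiodic case. We exclude $k=1$ and $k=n-1$, where $\Ec_{k,n}$ is a point.

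\begin{theorem}\label{Converse}
Let $2\le k\le n-2$ and $2\le\tilde k\le\tilde n-2$. Over any algebraically closed field, the varieties $\Ec_{k,n}$ and $\Ec_{\tilde k,\tilde n}$ are isomorphic if and only if $\tilde n=n$ and $\tilde k\in\{k,n-k\}$.
\end{theorem}

Its proof is postponed to Section~\ref{Conv}.

\subsection{Proof of Theorem~\ref{Main} and Corollary~\ref{MainCor}}

By Lemma~\ref{Div}, $p(z)=QL$ with $Q\in\Ac$. We read this identity first in $\Ac^-$ and then in $\Ac^+$.

In $\Ac^-$ it gives $Q=p(z)G=L^\vee$. Hence $L^\vee$ is lower unitriangular and has finitely many non-zero diagonals. Since $p(z)$ is central, we also have $LL^\vee=p(z)$. So $p(z)$ annihilates every solution of $L^\vee$.

Let $\Bc\subset\Ac^+$ be the group of periodic upper triangular matrices with invertible diagonal entries. Let $P_\pi$ be the permutation matrix with $1$'s in the positions $(i,\pi(i))$. Having shape $\pi$ means belonging to $P_\pi\Bc\cap\Bc P_\pi$. In particular, $L$ is invertible in $\Ac^+$. Since $z^{-d}p(z)$ is a central element of $\Bc$, the identity $QL=p(z)$ gives
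$$
Q\in\Bc\,z^dP_\pi^{-1}\cap z^dP_\pi^{-1}\Bc .
$$
But $z^dP_\pi^{-1}=P_{\pi^\vee}$. Thus $L^\vee\in\Ec_{\pi^\vee}(p)$.

The identity $LL^\vee=p(z)$ now says that $L^{\vee\vee}=L$. As $\pi^{\vee\vee}=\pi$, the map is bijective. It is polynomial by~\eqref{Dual}. This proves (i).

Over a field, \eqref{Smith} and $QL=p(z)$ give
$$
L^\vee=X'^{-1}\diag(p/f_1,\dots,p/f_n)X^{-1},
$$
which proves (ii).

Finally, if $\pi(i)=i-k$ then $\pi^\vee(i)=i-(dn-k)$. The lowest diagonal of the identity $LL^\vee=p(z)$ shows that the last coefficient of $L^\vee$ is $p_d/c$. This proves the corollary. \qed

\subsection{Comparison with the superperiodic transform}

Let $L\in\Ec_{k,n}$, $p=1-\eps z$ and $h=n-k$. Then $L^\vee$ consists of the entries $G_{s,i}$ with $0\le s-i\le h$. It is the frieze pattern of $L$, bordered by two rows of $1$'s. The dual equation defined in~\cite[Section 4.1]{MOST} is
$$
\sum_{j=0}^h(-1)^jG_{i+h-j,\,i}\,W_{i-j}=0 .
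$$
In the unknowns $U_s=(-1)^sW_{s-h}$, this is the transposed equation $\sum_sU_sL^\vee_{s,i}=0$. Multiplying by $L$ on the right gives $U_{s+n}=\eps U_s$, that is, $W_{s+n}=(-1)^{h-1}W_s$.

So the transform of~\cite{MOST} is the case $d=1$, $\pi(i)=i-k$ of ours, up to transposition, signs and a shift of indices. For $d=1$, commutativity is the theorem of~\cite{Kri} when $\gcd(k,n)=1$, and general shapes are the setting of~\cite{DM}.

\section{Which monodromies occur}\label{Range}

We now decide when the varieties of Corollary~\ref{MainCor} are non-empty.

\subsection{Statement of the result}

\begin{theorem}\label{Exist}
Let $K$ be an infinite field, $k\ge1$, $M\in\GL_k(K)$ and $c\in K^*$. Put $\gamma=(-1)^kc$. Then $\Ec_n(M,c)$ has a point over $K$ if and only if the following conditions hold:

(a) $\det M=\gamma^{-n}$;

(b) $M$ has at most $n$ non-constant invariant factors;

(c) if $M$ has $n$ invariant factors equal to the same non-constant polynomial $f$, then the leading coefficient of $f$ is $c$.
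\end{theorem}

The case $k=n$ amounts to Sourour's theorem~\cite{Sou} on triangular factorizations with prescribed diagonals.

\subsection{Krylov bases}

Let $A\in\GL_k(K)$. Call $\kappa\in\Z_{\ge0}^n$ \emph{admissible} if there are $v_1,\dots,v_n$ such that the vectors $A^jv_i$, $0\le j<\kappa_i$, form a basis of $K^k$. This property is invariant under permutations of $\kappa$. The next lemma is a form of Rosenbrock's theorem~\cite{Ros}.

\begin{lemma}\label{Krylov}
If $\kappa$ is admissible and $\kappa_1\ge\kappa_2+2$, then $(\kappa_1-1,\kappa_2+1,\kappa_3,\dots,\kappa_n)$ is admissible.
\end{lemma}

\begin{proof}
Replace $v_2$ by $v_2+tA^{\kappa_1-\kappa_2-1}v_1$, and consider the determinant of the new system. For $j<\kappa_2$, the term added to $A^jv_2$ is removed by a column operation. For $j=\kappa_2$, the added term is $tA^{\kappa_1-1}v_1$. So the determinant is affine in $t$, and its slope is the old determinant up to sign.
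\end{proof}

\subsection{Proof of Theorem~\ref{Exist}}\label{ExistProof}

For a sequence $V_i\in K^k$ put
$$
\Delta_{i,m}=\det(V_{i-k+1},\dots,V_{i-1},V_{i+m}),\qquad \Delta_i=\Delta_{i,0}.
$$
An equation in $\Ec_n(M,c)$, with a suitable basis of solutions, is the same as a sequence satisfying
\begin{equation}\label{Wr}
V_{i-n}=MV_i,\qquad \Delta_i=\gamma\Delta_{i-1}\ne0 .
\end{equation}
This implies (a), and (b) follows from~\eqref{Smith}.

Suppose that $f_1=\cdots=f_n=f$. The dual of an equation with respect to $p=f$ has order $0$, so it is the identity matrix. Hence the only equation of order $k$ with this monodromy is $L=f(z)$. This settles the case described in (c).

From now on, assume (a), (b), and that the $f_i$ are not all equal. Then their degrees are not all equal. Let $g=\gcd(k,n)$. We work in the vector space of sequences with $V_{i-n}=MV_i$.

\smallskip
{\bf A.} \emph{There is a sequence with $\Delta_{i,m}\neq0$ for all $i$ and all $0\le m<g$.}

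By the rational canonical form, $(\deg f_i)$ is admissible for $A=M^{-1}$. Applying Lemma~\ref{Krylov} repeatedly, we reach a \emph{balanced} vector, whose entries differ by at most $1$. If $k=sn$, then the vector preceding the last step is a permutation of $(s+1,s,\dots,s,s-1)$, which is therefore admissible too.

Since $m<n$, the indices in $\Delta_{i,m}$ meet each class modulo $n$ in a progression of step $n$, possibly empty. Let $\kappa$ be the vector of lengths of these progressions. If $k=sn+r$ with $0<r<n$, then $r\le n-g$, so $r+m<n$ and $\kappa$ is balanced. If $k=sn$, then $\kappa$ is balanced for $m=0$, and is a permutation of $(s+1,s,\dots,s,s-1)$ for $m>0$.

Thus each $\Delta_{i,m}$ is a non-zero polynomial. Up to constant factors there are finitely many of them, and $K$ is infinite.

\smallskip
{\bf B.} \emph{The minors $\Delta_i$ with $n-g<i<n$ can be given arbitrary values, without changing the other $\Delta_i$, $1\le i\le n$.}

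Replace $V_{j+ln}$ by $V_{j+ln}+t_jV_{n+ln}$, for $n-g<j<n$ and $l\in\Z$. Let $1\le i\le n$. If $\Delta_i$ contains the column $V_{j+ln}$ with $l<0$, then it also contains $V_{n+ln}$. So only the changes with $l=0$ matter. They do not affect $\Delta_i$ for $i\le n-g$ or $i=n$. For $n-g<i<n$, the new $\Delta_i$ is an affine function of the $t_j$ with $j\le i$, and the coefficient of $t_i$ is $\Delta_{i,n-i}\ne0$. This triangular system can always be solved.

\smallskip
{\bf C.} By (a), the sequence $w_i=\gamma^{-i}\Delta_i$ is $n$-periodic. By B, we may assume that all $w_i\ne0$, and that the product of the $w_i$ over a coset of $g\Z/n\Z$ does not depend on the coset.

Rescaling $V_i$ by an $n$-periodic sequence $\xi_i\in K^*$ multiplies $w_i/w_{i-1}$ by $\xi_i/\xi_{i-k}$. The orbits of $i\mapsto i+k$ on $\Z/n\Z$ are the above cosets, and the product of $w_{i-1}/w_i$ over each of them is $1$. Hence the equations $\xi_i/\xi_{i-k}=w_{i-1}/w_i$ have a solution. After rescaling, \eqref{Wr} holds. \qed

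\section{Frieze patterns over finite fields}\label{Count}

In this section we compute $N_{k,n}=|\Ec_{k,n}(\F_q)|$ for $2\le k\le n-2$. This is the number of tame $\SL_k$-frieze patterns of width $n-k-1$ over $\F_q$; see~\cite{MOST,Sur}.

\subsection{Statement of the result}

Put
$$
h=n-k,\qquad g=\gcd(k,n),\qquad (k,h,n)=g\,(k_0,h_0,n_0),\qquad e=(g-1)k_0h_0 .
$$
For a partition $\lambda$, let $\nu(\lambda)=\sum(i-1)\lambda_i$ and $\nu'(\lambda)=\sum\binom{\lambda_i}2$. Let $\mathrm{hk}(u)$ be the hook length of a box $u$. Let $\chi^\lambda(k_0^m)$ be the value of the irreducible character $\chi^\lambda$ of $S_{k_0m}$ on a product of $m$ disjoint $k_0$-cycles. Define $\varphi_0=1$ and
$$
\varphi_m=\sum_{\lambda\,\vdash\,k_0m}\chi^\lambda(k_0^m)\,
\frac{q^{(h\nu'(\lambda)-n\nu(\lambda))/k-|\lambda|}}{\prod_{u\in\lambda}(1-q^{-\mathrm{hk}(u)})},
\qquad
\Phi(t)=\sum_{m\ge0}\varphi_m\frac{t^m}{m!}.
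$$

\begin{theorem}\label{CountThm}
The number $N_{k,n}$ is $g!\,q^{(k-1)h/2}$ times the coefficient of $t^g$ in
$$
\begin{cases}
\Phi(t)^{q-1}&\text{if $eq$ is even},\\[2pt]
\bigl(\Phi(t)\Phi(-t)\bigr)^{(q-1)/2}&\text{if $eq$ is odd}.
\end{cases}
$$
\end{theorem}

Equivalently,
\begin{equation}\label{CharSum}
N_{k,n}=q^{(k-1)h/2}\sum_{\theta_1,\dots,\theta_g}\ \prod_\theta\theta(-1)^{em_\theta}\varphi_{m_\theta},
\end{equation}
where the $\theta_j$ and $\theta$ run over the characters of $\F_q^*$, and $m_\theta=|\{j:\theta_j=\theta\}|$. Indeed, for odd $q$ exactly half of the characters satisfy $\theta(-1)=-1$.

\begin{example}\label{Ex}
(a) For $k=2$, $n=2m$, with $m$ even and $q$ odd, we recover a formula of~\cite{MG}:
$$
N_{2,2m}=\frac{(q^m-1)(q^{m-1}-1)}{q^2-1}.
$$
In particular, $N_{2,12}=q^9+q^7+q^5-q^4-q^2-1$.

(b) For $n=2k$ we have $\varphi_m=q^{-\binom m2}(q-1)^{-m}u_m$, where $u_1=1$ and
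\begin{align*}
u_2&=q^2-q+1,\\
u_3&=q^6-2q^5+2q^4-q^3+2q^2-2q+1,\\
u_4&=q^{12}-3q^{11}+4q^{10}-3q^9+2q^8-q^6+2q^4-3q^3+4q^2-3q+1.
\end{align*}
For odd $q$, the theorem gives
\begin{align*}
N_{4,8}&=\frac{u_4-4q^3u_3+3(q-2)q^4u_2^2-6(q-3)q^5u_2+3(q-3)q^6}{(q-1)^3}\\
&=q^9+q^7-11q^5+8q^4+3q^3-q^2-1 .
\end{align*}
This case is also covered by~\cite{Sur}.
\end{example}

\subsection{Two Hecke algebras}

We recall the facts used in the proof. The same algebras were used to count points of wild character varieties in~\cite{HMW}.

The Iwahori--Hecke algebra of $S_a$ has a basis $H_w$, with $H_s^2=(q-1)H_s+q$ for a simple transposition $s$. For a word $\beta$ in the simple transpositions, let $H_\beta$ be the corresponding product, and let $\tau(\beta)$ be its coefficient of $H_1$. We use two standard facts~\cite{Jon,GP}. First, $\tau$ is the linear combination of the irreducible characters $\chi_q^\lambda$ with weights
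$$
(q-1)^aq^{\nu(\lambda)}\Big/\prod_{u\in\lambda}(q^{\mathrm{hk}(u)}-1).
$$
Second, for the word $C_a=s_{a-1}\cdots s_1$, one has Jones's formula
\begin{equation}\label{Jones}
\chi^\lambda_q(H_{C_a}^b)=q^{b(a-1)/2+b(\nu'(\lambda)-\nu(\lambda))/a}\,\chi^\lambda(C_a^b).
\end{equation}
It holds for all $b\geq 0$, because $H_{C_a}^a$ acts by the scalar $q^{\binom a2+\nu'-\nu}$, and the eigenvalues of $H_{C_a}$ depend continuously on $q>0$. The hook lengths add up to $\nu+\nu'+|\lambda|$, so these facts give
\begin{equation}\label{Tau}
\tau\bigl(C_{k_0m}^{\,n_0m}\bigr)=q^{n_0m(k_0m-1)/2}(q-1)^{k_0m}\varphi_m .
\end{equation}

Let $\Gamma=\GL_k(\F_q)$, and let $U$ be its upper unitriangular subgroup. The Yokonuma--Hecke algebra~\cite{Yok} consists of the $U$-bi-invariant complex functions on $\Gamma$, with convolution normalized so that the indicator of $U$ is the unit. The indicators $Y_x$ of $UxU$, for monomial matrices $x$, form a basis. One has $Y_xY_y=Y_{xy}$ when the lengths of the underlying permutations add, and
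$$
Y_{s_i}^2=q+Y_{s_i}\sum_{a\in\F_q^*}Y_{\diag(1,\dots,a,-a^{-1},\dots,1)},
$$
with $a$ in position $i$.

A \emph{coloring} is a character $\psi=(\psi_1,\dots,\psi_k)$ of the diagonal subgroup. It defines an idempotent
$$
E_\psi=(q-1)^{-k}\sum_{t\ \mathrm{diagonal}}\psi(t)^{-1}Y_t .
$$
These idempotents add up to $1$. The elements $Y_wE_\psi=E_{w\psi}Y_w$, $w\in S_k$, form a basis, and
\begin{equation}\label{Quad}
Y_{s_i}^2E_\psi=
\begin{cases}
qE_\psi&\text{if }\psi_i\ne\psi_{i+1},\\
\bigl(q+(q-1)\psi_i(-1)Y_{s_i}\bigr)E_\psi&\text{if }\psi_i=\psi_{i+1}.
\end{cases}
\end{equation}

Draw a word $\beta$ as a wiring diagram, and color its strands by $\psi$ at the right end. Let $\beta_\theta$ be the word formed by the strands of color $\theta$. Give a crossing the weight $\theta(-1)$ if both strands have color $\theta$, and the weight $q^{1/2}$ if their colors differ. Let $\omega(\beta)$ be the product of all the weights.

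The next lemma is a version of the separation of colors in~\cite{JP,PW}. We prove it because the signs matter.

\begin{lemma}\label{Colors}
The coefficient of $E_\psi$ in $Y_\beta E_\psi$ is $\omega(\beta)\prod_\theta\tau(\beta_\theta)$ if $\beta\psi=\psi$, and is $0$ otherwise.
\end{lemma}

\begin{proof}
Put $Z_\beta=\omega(\beta)^{-1}Y_\beta E_\psi$. For $w\in S_k$, define $Z_w$ by means of any reduced word. A permutation $w$ with prescribed $w\psi$ is the same as a tuple $(w_\theta)$ of permutations of the strands of each color. We claim that
$$
Z_\beta=\sum_{w:\ w\psi=\beta\psi}\ \prod_\theta\bigl(\text{coefficient of $H_{w_\theta}$ in $H_{\beta_\theta}$}\bigr)\,Z_w .
$$
Argue by induction, adding a crossing $s$ on the left. If the two colors differ, then by~\eqref{Quad} each $Z_w$ is replaced by $Z_{sw}$, and no $w_\theta$ or $\beta_\theta$ changes. If both colors are $\theta$, then $Z_w$ is replaced by $Z_{sw}$ when the two strands do not cross in $w$, and by $qZ_{sw}+(q-1)Z_w$ when they do. This is the rule for multiplying $H_{w_\theta}$ by a generator. The claim follows, and the lemma is the coefficient of $Z_1$.
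\end{proof}

\subsection{Proof of Theorem~\ref{CountThm}}\label{CountProof}

Write $C=C_k$. As a matrix, $C$ sends $e_1$ to $e_k$ and $e_j$ to $e_{j-1}$ for $j>1$. Put $\dot C=C\diag(\eps,1,\dots,1)$.

\smallskip
{\bf A.} We first show that
\begin{equation}\label{Paths}
N_{k,n}=q^{-\binom k2}\,(Y_{\dot C})^n(\eps I).
\end{equation}
The $q^{k-1}$ cosets in $U\dot CU/U$ are represented by the matrices with columns $(v,e_1,\dots,e_{k-1})$, where the last coordinate of $v$ is $\eps$. Right multiplication by these matrices drops the last column and inserts a new first column, in all the ways that preserve the determinant.

Call a sequence $(x_i)_{i\in\Z}$ in $\Gamma/U$ a \emph{path} if $x_{i-1}^{-1}x_i\subset U\dot CU$ for all $i$. The first column $V_i$ of $x_i$ is well defined, and $k$ applications of the previous remark give
$$
x_i=(V_i,V_{i-1},\dots,V_{i-k+1})\,U .
$$
So paths correspond bijectively to sequences $(V_i)$ whose minors $\Delta_i$ are constant and non-zero. The paths with $x_{i+n}=\eps x_i$ correspond to superperiodic equations~\eqref{Super} with a basis of solutions, and there are $|\Gamma|\,N_{k,n}$ of them. By the definition of convolution, their number is also $|\Gamma/U|\,(Y_{\dot C})^n(\eps I)$. This proves~\eqref{Paths}.

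\smallskip
{\bf B.} Let $y_\psi$ be the coefficient of $E_\psi$ in $(Y_{\dot C})^nE_\psi$. Then
\begin{equation}\label{Value}
(Y_{\dot C})^n(\eps I)=(q-1)^{-k}\sum_\psi\psi(\eps I)\,y_\psi .
\end{equation}
The diagram of $\beta=C^n$ consists of $n$ rounds. In each round the first strand crosses all the others. If this strand has color $\theta$, the diagonal factor of $\dot C$ contributes $\theta(\eps)$.

By Lemma~\ref{Colors}, $y_\psi=0$ unless $\psi_j$ depends only on $j$ modulo $g$. In that case $\psi$ is given by a tuple $(\theta_1,\dots,\theta_g)$. Let $\theta$ occur $m=m_\theta>0$ times in this tuple. Then $\theta$ colors $k_0m$ strands, and is the color of the first strand in $n_0m$ rounds. Hence $\beta_\theta=C_{k_0m}^{\,n_0m}$.

The signs from $\psi(\eps I)$, from the diagonal factors and from $\omega(\beta)$ contribute $\theta(-1)$ to the power
$$
(k-1)(k_0+n_0)m+n_0m(k_0m-1)
\equiv m\bigl((gk_0-1)h_0+h_0(k_0-1)\bigr)\equiv em \pmod 2 .
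$$
Each of the $n(k-1)$ crossings contributes $q^{1/2}$: through $\omega(\beta)$ if its colors differ, and through~\eqref{Tau} otherwise. Therefore
$$
\psi(\eps I)\,y_\psi=q^{n(k-1)/2}(q-1)^k\prod_\theta\theta(-1)^{em_\theta}\varphi_{m_\theta}.
$$
Substituting this in~\eqref{Value} and~\eqref{Paths} gives~\eqref{CharSum}. \qed

\section{Isomorphisms between spaces of equations}\label{Conv}

We deduce Theorem~\ref{Converse} from Theorem~\ref{CountThm}. The point count determines the dimension $D=(k-1)(h-1)$, and the task is to show that it also determines $\min(k,h)$.

\subsection{The first terms of the point count}

Let $q\to\infty$ through powers of a fixed prime. Put $x=q^{-1}$ and
$$
\Pi_k(x)=\prod_{i=2}^k(1-x^i)^{-1}.
$$

\begin{lemma}\label{Asym}
One has
$$
q^{-D}N_{k,n}=\Pi_k(x)+\rho+O(x^{h+1}),
$$
where $\rho=0$ if $g=1$, and $\rho=O(x^{e-1})$ if $g>1$. If $g>1$ and $eq$ is even, then $\rho>0$ for large $q$.
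\end{lemma}

\begin{proof}
Group the tuples in~\eqref{CharSum} according to the partition of $\{1,\dots,g\}$ into blocks of equal characters. Let the blocks have sizes $m_1,\dots,m_r$. The sum of the signs over such a group is $O(q^r)$. It equals $(q-1)\cdots(q-r)$ if $eq$ is even. It equals $q-1$ if $r=1$, since $eg$ is even.

Now expand the factors $\varphi_{m_j}$. After division by $q^D$, the term indexed by $\lambda^1,\dots,\lambda^r$ is $O(x^\delta)$, where
$$
\delta=\frac hk\Bigl(\binom k2-\sum_j\nu'(\lambda^j)\Bigr)+\frac nk\sum_j\nu(\lambda^j)-(r-1).
$$

For $r=1$, the partition $(k)$ contributes exactly $\Pi_k(x)$. Any other partition has $\nu'\le\binom{k-1}2$ and $\nu\ge1$, so that $\delta\ge h+1$.

Let $\rho$ be the sum of the terms with $r\ge2$. We have $\nu'(\lambda^j)\le\binom{k_0m_j}2$ and
$$
\sum_{i<j}m_im_j\ge m_1(g-m_1)+\binom{r-1}2\ge(g-1)+(r-2).
$$
Hence
$$
\delta\ge k_0h_0\sum_{i<j}m_im_j-(r-1)\ge e-1 .
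$$
Equality forces every $\lambda^j$ to have one row, so that $\chi^{\lambda^j}=1$. Equality does occur, for $r=2$ and $m_1=1$. So if $eq$ is even, $\rho$ is asymptotic to a positive multiple of $x^{e-1}$.
\end{proof}

\begin{lemma}\label{List}
Let $k<h$, $g>1$ and $e\le k+2$. Then $(k,h)$ is one of
$$
(2,4),\quad(2,6),\quad(2,8),\quad(3,6),\quad(4,8),\quad(4,6).
$$
In the last three cases $e$ is even.
\end{lemma}

\begin{proof}
The inequality reads $(g-1)(h_0-1)\le1+2/k_0$, and $h_0>k_0$. For $k_0=1$ this gives the first five pairs. For $k_0=2$ it gives $g=2$, $h_0=3$. For $k_0\ge3$ there is no solution. The last three values of $e$ are $4,6,6$.
\end{proof}

\subsection{Proof of Theorem~\ref{Converse}}\label{ConvProof}

Sufficiency is the Gale transform, so suppose that $\Ec_{k,n}\simeq\Ec_{\tilde k,\tilde n}$. Both varieties are affine and defined over $\Z$. The isomorphism and its inverse are defined over a finitely generated subring of the ground field. Reducing modulo a maximal ideal of this subring, we find a finite field such that
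$$
N_{k,n}=N_{\tilde k,\tilde n}
$$
over all its finite extensions $\F_q$.

We mark the data of $(\tilde k,\tilde n)$ with a tilde. By Gale duality we may assume that $k\le h$ and $\tilde k\le\tilde h$. If $e\ne1$, Lemma~\ref{Asym} gives $N_{k,n}\sim q^D$. If $e=1$, then $k=h=2$, $D=1$, and $N_{2,4}$ is $q-1$ or $2q-1$. The same holds for $(\tilde k,\tilde n)$, so
$$
(k-1)(h-1)=(\tilde k-1)(\tilde h-1).
$$
It remains to prove $k=\tilde k$. Suppose, by symmetry, that $k<\tilde k$. Then
$$
k<\tilde k\le\tilde h<h .
$$

For the pairs of Lemma~\ref{List}, the products $(k-1)(h-1)$ are
$$
1\cdot3,\quad1\cdot5,\quad1\cdot7,\quad2\cdot5,\quad3\cdot7,\quad3\cdot5 .
$$
None has a divisor strictly between its two factors. Hence $(k,h)$ is not in that list, and $\rho=O(x^{k+2})$. Since $\Pi_{\tilde k}-\Pi_k=x^{k+1}+O(x^{k+2})$, Lemma~\ref{Asym} gives
$$
\tilde\rho=-x^{k+1}+O(x^{k+2}).
$$
By the same lemma, $\tilde g>1$, both $\tilde e$ and $q$ are odd, and $\tilde e\le k+2$.

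If $\tilde k<\tilde h$, this contradicts Lemma~\ref{List}, because $\tilde k\ge3$ and $\tilde e$ is odd. So $\tilde k=\tilde h$ and $\tilde e=\tilde k-1$. Thus $\tilde k$ is even, and $j=\tilde k-k$ is at most $3$.

The number $k-1$ divides $(\tilde k-1)^2$, so it is odd and divides $j^2$. Therefore $j=2$ and $k=2$. The only remaining possibility is $\Ec_{2,12}\simeq\Ec_{4,8}$, with $q$ odd. Example~\ref{Ex} excludes it. \qed

\subsection{Non-scalar monodromy}

Theorem~\ref{Converse} does not extend verbatim to all the varieties $\Ec_n(M,c)$. Over $\C$, the $2$-periodic equations $V_i=a_iV_{i-1}-V_{i-2}$ with monodromy of trace $s\ne\pm2$ form the curve $a_1a_2=s+2$. It is isomorphic to $\Ec_{2,4}$, although the periods differ.

A partial converse follows from the next formula. It extends the rational $q$-Catalan count of~\cite{GL}; closely related Hecke traces are computed in~\cite{TW}.

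\begin{proposition}
Let $\gcd(k,n)=1$. Let $M\in\GL_k(\F_q)$ be diagonal, with eigenvalues of multiplicities $m_1,\dots,m_d$, and with $\det M=((-1)^kc)^{-n}$. Then
$$
|\Ec_n(M,c)(\F_q)|=\frac{q-1}{q^n-1}\prod_{i=1}^d\binom n{m_i}_q .
$$
\end{proposition}

\begin{proof}
Let $S$ be the number of sequences of lines $v_i\subset\F_q^k$ with $v_{i-n}=Mv_i$, any $k$ consecutive lines being independent. By step C of Section~\ref{ExistProof}, each has exactly $q-1$ lifts satisfying~\eqref{Wr}. So the required number is $(q-1)S/\prod_i|\GL_{m_i}(\F_q)|$.

As in step A of Section~\ref{CountProof}, such sequences of lines are twisted paths of complete flags in relative position $C_k$. Hence $S$ is the trace of $M\cdot H_{C_k}^n$ on the functions on the flag variety. Let $\zeta_j$ be the value at $M$ of the unipotent character of the hook $(k-j,1^j)$, and put $\zeta_{-1}=\zeta_k=0$. Since $C_k^n$ is a $k$-cycle, only hooks contribute in~\eqref{Jones}, and $S=\sum_j(-1)^jq^{n(k-1-j)}\zeta_j$. Thus
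$$
(q^n-1)S=\sum_{j=0}^k(-1)^jq^{n(k-j)}(\zeta_j+\zeta_{j-1}).
$$
By Pieri's rule, $\zeta_j+\zeta_{j-1}$ is the value of the character parabolically induced from the trivial character of $\GL_{k-j}$ and the Steinberg character of $\GL_j$. On a diagonal matrix with multiplicities $j_i$, the Steinberg character equals $\prod q^{\binom{j_i}2}$. Summing over the $M$-invariant subspaces, we get
$$
\zeta_j+\zeta_{j-1}=\sum_{j_1+\cdots+j_d=j}\ \prod_i q^{\binom{j_i}2}\binom{m_i}{j_i}_q .
$$
The $q$-binomial theorem now gives $(q^n-1)S=\prod_i\prod_{l=0}^{m_i-1}(q^n-q^l)$, and the formula follows.
\end{proof}

Consider the non-empty complex varieties $\Ec_n(M,c)$ with $\gcd(k,n)=1$ and $M$ diagonalizable, where $d\ge2$ and all $m_i<n$. As in Section~\ref{ConvProof}, isomorphic varieties have the same counting polynomial. Its roots are roots of unity, and their largest order is $n$. For $2\le j\le n/2$, the factor $1-q^j$ occurs in it with exponent $-|\{i:\min(m_i,n-m_i)\ge j\}|$, and $1-q$ occurs with exponent $1-d$. Such exponents are unique.

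So, within this family, the variety determines $n$ and the unordered pairs $\{m_i,n-m_i\}$. The Gale transform exchanges the two members of all these pairs at once. We do not know when exchanging only some of them gives an isomorphic variety.

\end{document}
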